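# Colouring $(P_t,C_4)$-free graphs with $O(t\omega/\log^2 t)$ colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every graph with no induced $P_t$ ($t\ge4$) and no induced $C_4$ has a vertex whose neighbourhood is a union of $t-3$ cliques. Hence $\chi\le(t-3)(\omega-1)+1$. We then show that these graphs have degeneracy $O(t\omega/\log t)$ and chromatic number $O(t\omega/\log^2t)$. The best previous linear bound for general $t$, due to Nguyen and Oum, was $\chi<9\cdot2^{t-2}(\omega+1)$. Any improvement in the order of our coefficient $t/\log^2t$ would improve the classical bound $r(C_4,K_s)=O(s^2/\log^2s)$.

## 1. Introduction

Graphs are finite and simple. A graph is *$H$-free* if it has no induced copy of $H$. A *hole* is an induced cycle of length at least four.

### Previous results

Gaspers and Huang [8] proved that $(P_6,C_4)$-free graphs satisfy $\chi\le\frac32\omega$. Karthick and Maffray [14] improved this to the tight bound $\lceil5\omega/4\rceil$, so the remaining problem concerns longer paths.

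For $P_7$, small constants are known when further holes are excluded. Huang [12] proved $\chi\le\lceil11\omega/9\rceil$ for $(P_7,C_4,C_5)$-free graphs, improving [4]. Huang, Zhou and Chang [13] proved $\chi\le\lceil5\omega/4\rceil$ for $(P_7,C_4,C_6)$-free graphs.

For the whole class of $(P_t,C_4)$-free graphs with $t\ge7$, the best linear bound we know of is due to Nguyen and Oum [19]:
$$\chi<9\cdot2^{t-2}(\omega+1).$$
Their sharpening of a theorem of Fox, Nenadov and Pham [7] also bounds the degeneracy by $2^{O(t^2)}\omega$. A qualitative form of Theorem 1(a) below follows from the work of Hajebi and Spirkl [11] on tree-independence number.

### New results

**Theorem 1.** *Let $G$ be a nonempty $C_4$-free graph.*

*(a) If $G$ is $P_t$-free, where $t\ge4$, then the neighbourhood of some vertex is a union of at most $t-3$ cliques. Consequently*
$$\chi(G)\le(t-3)(\omega(G)-1)+1.$$

*(b) If $G$ has no hole of length greater than $\ell$, where $\ell\ge4$, then the same conclusions hold with $\ell-2$ in place of $t-3$.*

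For $(P_7,C_4)$-free graphs this gives $4\omega-3$ in place of $288(\omega+1)$. The number of cliques in (a) is best possible for $t=4,5,6$, as shown by $K_2$, $C_5$ and the Petersen graph. For $t=5,6$, the colouring bound of [14] remains better.

For large $t$ the coefficient of $\omega$ is sublinear.

**Theorem 2.** *There is an absolute constant $C$ such that, for all $t\ge4$, every $(P_t,C_4)$-free graph $G$ satisfies:*

*(a) $G$ has degeneracy at most $C\,\dfrac{t}{\log t}\,\omega(G)$;*

*(b) $\chi(G)\le C\,\dfrac{t}{\log^2t}\,\omega(G)$.*

Theorems 1 and 2(a) are degeneracy bounds, so they also apply to list colouring and are achieved by greedy colouring. Theorem 2(a) also shows that a graph of average degree $d$ with no $C_4$ subgraph has an induced path on $\Omega(d\log d)$ vertices.

### How far these bounds can be improved

Let $c(t)$ be the supremum of $\chi/\omega$ over $(P_t,C_4)$-free graphs. Following an observation of Gyárfás [9], take a graph on $r(C_4,K_s)-1$ vertices with no $C_4$ subgraph and no stable set of size $s$. It is $(P_{2s-1},C_4)$-free and has $\omega\le3$. Therefore
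$$r(C_4,K_s)\le3(s-1)\,c(2s-1)+1.$$

Thus Theorem 2(b) implies $r(C_4,K_s)=O(s^2/\log^2s)$, which to our knowledge is the best known order [5]. Proving $c(t)=o(t/\log^2t)$ would improve that bound.

In the other direction, $r(C_4,K_s)=\Omega(s^{3/2}/\log s)$ by [2]. So $c(t)$ grows polynomially:
$$\Omega(\sqrt t/\log t)\le c(t)\le O(t/\log^2t).$$
We do not determine its exact order.

## 2. Notation and tools

Logarithms are natural. For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. Put $N[X]=X\cup N(X)$, and let $e(X)$ be the number of edges inside $X$. The empty set counts as a clique.

From now on, $\omega$ is any positive integer that is at least the clique number. In a $C_4$-free graph,
$$v\notin N[u]\quad\Longrightarrow\quad N[u]\cap N[v]\text{ is a clique, and so has at most }\omega\text{ vertices.}\tag{1}$$

Given an ordering of the vertices, $F(v)$ denotes the set of later neighbours of $v$. A graph is *$d$-degenerate* if it has an ordering with $|F(v)|\le d$ for all $v$. A graph with $n\ge1$ vertices and $m$ edges has a subgraph of minimum degree at least $m/n$.

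Theorem 1 needs no outside results. For Theorem 2 we use the inequalities of Azuma and McDiarmid, and the following three results.

* **(T1)** [16] A graph with maximum degree at most $\Delta$ and no hole longer than $t$ has treewidth $O(t\Delta)$.
* **(T2)** [6] A graph with treewidth less than $k$ and maximum degree at most $\Delta$, where $\Delta\ge1$, has a *tree-partition* with parts of size $O(k\Delta)$. This is a vertex partition indexed by the nodes of a tree, such that each edge lies within a part or joins parts indexed by adjacent nodes.
* **(T3)** [18] A triangle-free $d$-degenerate graph has fractional chromatic number at most $(4+o(1))d/\log d$ as $d\to\infty$. That is, it has a random stable set containing each vertex with probability at least $(\frac14-o(1))\frac{\log d}{d}$.

## 3. Proof of Theorem 1

The next lemma is a variant of the Gyárfás path argument [9]. We allow the path to shrink as well as grow, and we set aside the vertices complete to the current component.

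**Lemma 3.** *Every nonempty $C_4$-free graph $G$ has a vertex $u$ and a possibly empty induced path $P$ in $G-N[u]$ such that the neighbours of $u$ with no neighbour in $P$ form a clique.*

*Proof.* Call $(X,U,P)$ *admissible* if:

* $X$ is a nonempty vertex set and $G[X]$ is connected;
* $U$ is a clique, disjoint from $X$ and complete to $X$;
* $P$ is a possibly empty induced path, disjoint from $X$ and anticomplete to $X$;
* every vertex of $N(X)\setminus U$ has a neighbour in $P$.

A component of $G$, with $U$ and $P$ empty, gives an admissible triple. Choose an admissible triple with $|X|$ minimum. We claim that $X$ is a clique.

Suppose not. By (1), the vertices outside $X$ that are complete to $X$ form a clique. So we may assume that $U$ contains all of them.

Suppose first that $N(X)=U$. Choose $v\in X$ with $X\setminus N[v]\ne\emptyset$, and let $X'$ be a component of $X\setminus N[v]$. Then $(X',U,v)$ is admissible and $|X'|<|X|$, a contradiction.

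So $N(X)\setminus U\neq\emptyset$. Replace $P$ by a minimal subpath in which every vertex of $N(X)\setminus U$ has a neighbour, and let $p$ be an end of it. By minimality, some $v\in N(X)\setminus U$ has $p$ as its only neighbour in $P$. Appending $v$ to $P$ gives an induced path $P'$.

As $v\notin U$, the set $X\setminus N(v)$ is nonempty. Let $X'$ be a component of it. A vertex of $N(X')$ either lies in $N(X)$, or lies in $X$ and is adjacent to $v$. Hence $(X',U,P')$ is admissible. Since $v$ has a neighbour in $X$, we have $|X'|<|X|$, again a contradiction.

Thus $X\cup U$ is a clique. For any $u\in X$, this clique contains every neighbour of $u$ that has no neighbour in $P$. ∎

*Proof of Theorem 1.* Take $u$ and $P=p_1\cdots p_k$ as in Lemma 3, with $k$ minimum. Let $Q_0$ be the clique of neighbours of $u$ with no neighbour in $P$. For $1\le i\le k$, the set $Q_i=N(u)\cap N(p_i)$ is a clique by (1). So $N(u)$ is a union of $k+1$ cliques, and we may assume $k\ge1$.

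Let $A_i\subseteq Q_i$ consist of the vertices whose only neighbour in $P$ is $p_i$. By the minimality of $k$, neither $Q_0\cup A_1$ nor $Q_0\cup A_k$ is a clique. In particular, $A_1$ and $A_k$ are nonempty.

(a) Choose nonadjacent vertices $a\in A_k$ and $z\in Q_0$. Then $p_1\cdots p_k\,a\,u\,z$ is an induced path. Hence $k+3\le t-1$, that is, $k+1\le t-3$.

(b) We may assume $k\ge\ell-2\ge2$. Nonadjacent vertices of $A_1$ and $A_k$ would form, with $P$ and $u$, a hole of length $k+3>\ell$. So $A_1$ is complete to $A_k$. This gives a hole of length $k+2$, whence $k=\ell-2$. Now $N(u)$ is the union of the $k$ cliques
$$Q_0,\quad Q_2,\dots,Q_{k-1},\quad A_1\cup A_k\cup(Q_1\cap Q_k).$$

Each clique in $N(u)$ has at most $\omega(G)-1$ vertices. The colouring bounds follow by deleting $u$ and using induction. ∎

In particular, every $(P_t,C_4)$-free graph has an ordering such that
$$|F(v)\cup\{v\}|\le t\omega\ \text{ for all }v,\qquad\text{and hence}\qquad e(X)\le t\omega|X|\ \text{ for all }X.\tag{2}$$

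## 4. Long induced paths in small graphs

We first need a sparsity lemma. It is a weighted relative of a theorem of Gyárfás, Hubenko and Solymosi [10], and it uses Wagon's covering argument [20].

**Lemma 4.** *Let $G$ be $C_4$-free, let $K\ge125$, and put $d=K\omega$.*

*(a) Let $\nu:V(G)\to[0,1/d]$ have total mass at most $1$. Then at most $4K^{-1/3}d$ vertices $s$ satisfy $\nu(N[s])\ge K^{-1/3}$.*

*(b) If $|X|\le d$, then $e(X)\le3K^{-1/3}d^2$.*

*Proof.* (a) Let $B$ be the set of these vertices. If $B$ contained a stable set of size $a=\lceil2K^{1/3}\rceil\le3K^{1/3}$, then inclusion–exclusion and (1) would give
$$1\ge aK^{-1/3}-\binom a2\frac1K\ge2-\frac92K^{-1/3}>1.$$
So a maximum stable set $I$ of $G[B]$ has size less than $2K^{1/3}$.

Let $s\in I$. Since $I$ is maximum, $s$ and the vertices of $B$ whose only neighbour in $I$ is $s$ form a clique. Every vertex of $B$ outside these cliques is a common neighbour of two vertices of $I$. By (1), $B$ is therefore covered by $|I|+\binom{|I|}2\le4K^{2/3}$ cliques. Hence $|B|\le4K^{2/3}\omega=4K^{-1/3}d$.

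(b) Apply (a) with $\nu=1/d$ on $X$ and $\nu=0$ elsewhere. The degree sum of $G[X]$ is at most $4K^{-1/3}d\cdot d+d\cdot K^{-1/3}d$. ∎

**Proposition 5.** *The following holds whenever $K$ exceeds an absolute constant. Let $G$ be a $C_4$-free graph with $n$ vertices, where $1\le n\le\exp(K^{1/10})$, and at least $2K\omega n$ edges. Then $G$ has an induced path on at least $K\log K/13000$ vertices.*

We grow the path by short random walks. As in semi-random colouring arguments (compare [18]), surviving vertices are reweighted so that expected weights are preserved. We track weighted degrees and weighted counts of three-edge paths.

*Proof.* All estimates below hold for large $K$, uniformly in $\omega$.

**Step 1: cleaning.** Pass to an induced subgraph maximising the ratio $\rho$ of edges to vertices. Put $d=\lceil\rho/2\rceil$, and increase $K$ so that $d=K\omega$. This preserves the bound on $n$ and strengthens the conclusion. Put $\eta=K^{-1/5}$, and call a set *small* if it has at most $\eta d$ vertices.

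The graph is $4d$-degenerate. By Lemma 4(b), applied to each $F(v)$ with $4K$ in place of $K$, it has $O(K^{-1/3}d^2n)$ triangles. If $yz$ is an edge and $N[y]\cap N[z]$ is not small, then $yz$ lies in at least $\eta d/2$ triangles. So the number of such edges is $O(K^{-2/15}dn)\le\rho n/2$.

The other edges contain a subgraph of minimum degree at least $d$. Restrict $G$ to the vertex set of that subgraph. For each $y$ we can now fix a set $D(y)\subseteq N(y)$ of size $d$ such that
$$N[y]\cap N[z]\text{ is small for all }z\in D(y).\tag{3}$$

**Step 2: the process.** Set
$$W=K^{1/100},\quad L=\lceil K^{1/50}\rceil,\quad q=\frac{64L}K,\quad R=\Big\lfloor\frac{\log W}{2q}\Big\rfloor,\quad\beta=\frac{32LW^2\eta}K.$$
Then $(1-q)^{-R}\le W$ and $L/K\le\eta$. Each of $LW\eta$, $RW/K$ and $R\beta$ tends to $0$ as $K\to\infty$.

For vertices $v,x$, let
$$T(v,x)=\{(y,z):\ y\in D(v)\setminus N[x],\ \ z\in(D(y)\cap N[x])\setminus N[v]\}.$$
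By (1), each vertex occurs in at most $\omega$ of these pairs as first coordinate, and in at most $\omega$ as second coordinate. In particular, $|T(v,x)|\le d\omega$. For a weight function $w$ on $V(G)$, define
$$Y_u(w)=\frac1d\sum_{y\in D(u)}w(y),\qquad Z_{v,x}(w)=\frac K{d^2}\sum_{(y,z)\in T(v,x)}w(y)w(z).$$

The *state* after $r\le R$ rounds consists of an induced path $P$ on $rL+1$ vertices, with a designated last vertex, and weights $0\le w\le(1-q)^{-r}$. A vertex is *alive* if it lies outside $N[p]$ for every vertex $p$ of $P$ other than the last. Vertices that are not alive have weight $0$. The state is *good* if:

* $Y_u(w)\ge1/4$ whenever $u$ is alive or is the last vertex of $P$;
* $Z_{v,x}(w)\le2$ for all $v,x$.

Initially $P$ is a single vertex and $w\equiv1$, so $Y_u=1$ and $Z_{v,x}\le1$. We stop after $R$ rounds, or on reaching a state that is not good.

From a good state, consider the random walk $x_0,\dots,x_L$ that starts at the last vertex of $P$ and moves from $u$ to $y\in D(u)$ with probability
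$$\frac{w(y)}{dY_u(w)}\le\frac{4w(y)}d\le\frac{4W}d.\tag{4}$$
The vertices $x_1,\dots,x_L$ have positive weight and so are alive. Hence (4) applies at every step.

If $x_0\cdots x_{j-1}$ is an induced path, then by (1) and (3) at most $\eta d+L\omega\le2\eta d$ choices of $x_j$ fail to extend it to an induced path. So the whole walk is an induced path with probability at least $1-8LW\eta\ge1/2$.

In a round, we sample the walk **conditioned on being an induced path** and append it to $P$. The result is again an induced path. Write $\mathbb P$ and $\mathbb E$ for this conditioned law, given the current state. Conditioning at most doubles any probability.

Let $E_x$ be the event that the walk meets $N[x]$ and that the first index $j$ with $x_j\in N[x]$ satisfies $2\le j\le L-1$. Put $q_x=\mathbb P(E_x)$.

**Claim.**

1. If $S$ is small, then $\mathbb P(x_j\in S\text{ for some }j\ge2)\le\beta$.
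2. $q_x\le q$ for all $x$.
3. If $z\in D(y)$, then $\mathbb P(E_y\cap E_z)\le2\beta$.

For part 1, note that $x_j\notin N[x_{j-2}]$ on an induced path. By (1) and (4), the unconditioned walk goes in two steps from $v$ to a given vertex outside $N[v]$ with probability at most $\omega(4W/d)^2$. So the required probability is at most $2L\cdot\eta d\cdot\omega(4W/d)^2=\beta$.

For part 2, suppose that $E_x$ occurs with first index $j$. Then $(x_{j-1},x_j)\in T(x_{j-2},x)$. Given $x_{j-2}=v$, this has unconditioned probability at most $16Z_{v,x}(w)/K\le32/K$, by (4). Hence $q_x\le2L\cdot32/K=q$.

For part 3, the probability that both events occur with the same first index is at most $\beta$, by (3) and part 1. Given any past, a step of the unconditioned walk enters a specified closed neighbourhood from outside with probability at most $4W/K$, by (1) and (4). So distinct first indices contribute at most $2L^2(4W/K)^2\le\beta$. This proves the claim.

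Now define
$$\tilde w(x)=\begin{cases}0&\text{if }E_x\text{ occurs},\\ w(x)/(1-q_x)&\text{otherwise.}\end{cases}$$
Then $\mathbb E\tilde w(x)=w(x)$ and $\tilde w\le(1-q)^{-r-1}\le W$. The new weight function $w'$ is $0$ on $N[x_0]\cup N[x_1]$ and equals $\tilde w$ elsewhere. It vanishes at every vertex that is no longer alive. This completes the round.

**Step 3: controlling $Y_u$.** Fix $u$, and put
$$\xi=\min\{Y_u(w)-Y_u(\tilde w),\ LW/K\}.$$
Then $\mathbb E\xi\le0$. Also $|\xi|\le qW$, because $\tilde w-w\le q\tilde w\le qW$.

Suppose $u$ is alive after the round. By (1), $|D(u)\cap N[x_j]|\le\omega$ for $0\le j<L$. Hence $\xi=Y_u(w)-Y_u(\tilde w)$, and
$$Y_u(w')\ge Y_u(w)-\xi-2W/K.\tag{5}$$

Let $\xi_i$ be the value of $\xi$ in round $i$, or $0$ if the process has stopped. Azuma's inequality for supermartingales gives, for each $r\le R$,
$$\Pr\Big(\sum_{i\le r}\xi_i\ge\frac14\Big)\le\exp\Big(-\frac1{32Rq^2W^2}\Big)\le\exp(-K^{1/2}).\tag{6}$$

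**Step 4: controlling $Z_{v,x}$.** Fix $v,x$. Write $Z=Z_{v,x}(w)\le2$ and $\tilde Z=Z_{v,x}(\tilde w)$, and note that $Z_{v,x}(w')\le\tilde Z$. For $z\in D(y)$, part 3 of the claim gives
$$\mathbb E[\tilde w(y)\tilde w(z)]=w(y)w(z)\,\frac{1-q_y-q_z+\mathbb P(E_y\cap E_z)}{(1-q_y)(1-q_z)}\le(1+4\beta)\,w(y)w(z).$$
So $\mathbb E(\tilde Z-Z)\le8\beta$. Moreover, $\tilde Z-Z\le2((1-q)^{-2}-1)\le a$, where $a=6q$.

Next we show that large decreases are rare. Let $\nu(s)$ be $K/(2d^2)$ times the number of pairs in $T(v,x)$ that contain $s$. Then $\nu\le1/d$, and $\nu$ has total mass at most $1$. By Lemma 4(a), the set of vertices $s$ with $\nu(N[s])\ge K^{-1/3}$ is small. With probability at least $1-\beta$, the vertices $x_2,\dots,x_L$ avoid this set. In that case
$$Z-\tilde Z\le2W^2\sum_{j=2}^{L-1}\nu(N[x_j])\le2LW^2K^{-1/3}\le b,\qquad\text{where }b=K^{-1/4}.$$

Put $\zeta=\max\{\tilde Z-Z,\,-b\}$. Since $Z-\tilde Z\le2$ always, we obtain
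$$-b\le\zeta\le a,\qquad\mathbb E\zeta\le10\beta,\qquad Z_{v,x}(w')\le Z+\zeta.\tag{7}$$

Let $\lambda=K^{1/8}$. Then $a\le b$, $\lambda b\le1$ and $\lambda^2b=1$. We have $\zeta^2\le ab-(b-a)\zeta$, and $e^s\le1+s+s^2$ for $|s|\le1$. Therefore
$$\mathbb Ee^{\lambda\zeta}\le1+\lambda\big(1-\lambda(b-a)\big)\mathbb E\zeta+\lambda^2ab\le\exp(10\lambda\beta+6q).$$
Let $\zeta_i$ be the value of $\zeta$ in round $i$, or $0$ if the process has stopped. Iterating this bound and applying Markov's inequality gives, for each $r\le R$,
$$\Pr\Big(\sum_{i\le r}\zeta_i\ge1\Big)\le\exp(-\lambda+10\lambda R\beta+3\log W)\le\exp(-K^{1/8}/2).\tag{8}$$

**Step 5: conclusion.** There are at most $R(n+n^2)$ events in (6) and (8), and $n\le\exp(K^{1/10})$. So some outcome avoids all of them. Consider any state reached in this outcome.

By (7), every $Z_{v,x}$ is at most $2$. By (5), every alive vertex $u$ has $Y_u\ge1-\frac14-2RW/K\ge\frac12$.

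The last vertex $x_L$ was alive before the latest round, so it then had $Y_{x_L}\ge\frac12$. In that round, weights decreased only on $N[x_0]\cup\dots\cup N[x_{L-1}]$. By (1) and (3), this set meets $D(x_L)$ in at most $L\omega+\eta d\le2\eta d$ vertices. So now $Y_{x_L}\ge\frac12-2W\eta\ge\frac14$.

Thus every state is good, and all $R$ rounds take place. The final path has more than $RL\ge K\log K/12800-L\ge K\log K/13000$ vertices. ∎

## 5. Cutting the graph into small pieces

In this section $G$ is $(P_t,C_4)$-free. Put
$$M=t^3\omega^2,\qquad\Delta=8t^2\omega M.$$
As is usual for induced subdivisions (see [17]), we handle very unbalanced bipartite configurations with an auxiliary graph.

**Lemma 6.** *For every $B\subseteq V(G)$, at most $M|B|$ vertices have more than $\omega$ neighbours in $B$.*

*Proof.* Suppose there are more. Let each such vertex choose a nonadjacent pair of its neighbours in $B$. By (1), each pair is chosen at most $\omega$ times. So the chosen pairs form a graph on $B$ with more than $t^3\omega|B|$ edges. Take a subgraph $J$ of minimum degree at least $t^3\omega$. Label each edge of $J$ by a vertex that chose it. Distinct edges get distinct labels.

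Let $b_0,\dots,b_t$ be a simple random walk on $J$, with $b_0$ chosen with probability proportional to degree. Let $a_k$ be the label of $b_{k-1}b_k$. Then
$$(y_0,\dots,y_{2t})=(b_0,a_1,b_1,\dots,a_t,b_t)$$
is a walk in $G$, and its law is invariant under reversal.

Order $G$ as in (2). Suppose $j\ge i+2$, and let $k=\lceil j/2\rceil$, so that $y_j$ is $a_k$ or $b_k$. Given $b_0,\dots,b_{k-1}$, the vertex $y_i$ is determined, while $y_j$ is uniform on a set of at least $t^3\omega$ vertices. Hence
$$\Pr\big(y_j\in F(y_i)\cup\{y_i\}\big)\le t^{-2}.$$
By reversal, this also holds when $i\ge j+2$.

Fewer than $t^2$ such ordered pairs have $i,j<t$. So with positive probability, no two nonconsecutive terms of $y_0,\dots,y_{t-1}$ are equal or adjacent. This gives an induced $P_t$, a contradiction. ∎

**Lemma 7.** *There is a function $h:V(G)\to\mathbb Z_{\ge0}$ such that each vertex $v$ has at most $\Delta$ neighbours $u$ with $h(u)\ge h(v)$, and at most $\omega$ neighbours $u$ with $h(u)\ge h(v)+2$.*

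*Proof.* Start with $h\equiv0$. While some vertex violates one of the two conditions, increase its value by one. We show that this terminates.

At any moment, let $X_i=\{v:h(v)\ge i\}$. These sets only grow. A vertex of $X_{i+1}$ was once raised from $i$ to $i+1$, so it has more than $\Delta$ neighbours in $X_i$ or more than $\omega$ neighbours in $X_{i+2}$. By (2) and Lemma 6,
$$|X_{i+1}|\le\frac{2t\omega}{\Delta}|X_i|+M|X_{i+2}|\le\frac{|X_i|}{4M}+M|X_{i+2}|.$$
The set $X_i$ is empty for large $i$. Downward induction on $i$ therefore gives $|X_{i+1}|\le|X_i|/(2M)$ for all $i$. So $h$ never exceeds $\log_2|V(G)|$, and the procedure terminates. ∎

**Lemma 8.** *Let $t$ exceed a suitable absolute constant, and let $H$ be an induced subgraph of $G$ with maximum degree at most $\Delta$. There is a function $g:V(H)\to\mathbb Z_{\ge0}$ such that:*

* *$|g(u)-g(v)|\le1$ for every edge $uv$ of $H$;*
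* *for every $i$, each component of $H[g^{-1}(\{i,i+1\})]$ has at most $(t\omega)^{30}$ vertices.*

*Proof.* The graph $H$ has no hole longer than $t$. By (T1) and (T2), it has a tree-partition with parts of size at most $m=O(t\Delta^2)$. Root the tree, and let $g(v)$ be the depth of the part containing $v$.

A component of $H[g^{-1}(\{i,i+1\})]$ lies either in a single part, or in the union of one part at depth $i$ and the at most $m\Delta$ child parts that have an edge to it. So its size is at most $m+m^2\Delta=O(t^{27}\omega^{15})$. ∎

## 6. Proof of Theorem 2(a)

By Theorem 1, we may assume that $t$ is large. Put $K=20000\,t/\log t$, so that $K\log K/13000>t$. Let $n=|V(G)|$. We show that
$$e(G)\le230K\omega n.$$
Applied to all induced subgraphs, this shows that $G$ is $460K\omega$-degenerate.

**Case 1: $\omega\le23t$.** Let $B$ be the set of vertices of degree greater than $\Delta$. By (2), $|B|\le n/(4tM)$. Let $A$ be the set of vertices with more than $\omega$ neighbours in $B$. Lemma 6 gives $|A\cup B|\le n/(2t)$. So the number of edges meeting $B$ is at most $e(A\cup B)+\omega n\le2\omega n$.

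Apply Lemma 8 to $G-B$. Every edge of $G-B$ lies in one of the components described there, and each vertex lies in at most two of them. Each component $H$ has at most $(23t^2)^{30}\le\exp(K^{1/10})$ vertices and is $P_t$-free. Proposition 5 gives $e(H)<2K\omega|V(H)|$. Hence
$$e(G)\le(4K+2)\omega n\le5K\omega n.\tag{9}$$

**Case 2: $\omega>23t$.** We reduce to Case 1 by sampling, counting cliques in the manner of Kleitman and Winston [15]. Order $G$ as in (2), and put $p=t/\omega$ and $s=22t$.

Fix a vertex $u$, and consider an ordered clique $(x_1,\dots,x_s)$ in $F(u)$. Let $U_0=F(u)$ and $U_i=U_{i-1}\cap N(x_i)$, so that $x_i\in U_{i-1}$. Call the index $i$ *special* if
$$|U_{i-1}|>2\omega\quad\text{and}\quad|U_i|\le(|U_{i-1}|+\omega)/2.$$
At a special index the quantity $|U_i|-\omega$ is at least halved. So there are at most $1+\log_2t$ special indices.

Given $x_1,\dots,x_{i-1}$, at most $2\omega$ choices of $x_i$ make $i$ nonspecial. This is clear if $|U_{i-1}|\le2\omega$. Otherwise, any two such choices have more than $\omega$ common neighbours, so by (1) these choices form a clique.

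At a special index there are at most $t\omega$ choices. Summing over the possible sets of special indices, we find at most $2^s(2\omega)^st^{1+\log_2t}$ ordered $s$-cliques in $F(u)$.

Let $S$ contain each vertex independently with probability $p$. The expected number of $s$-cliques in $S\cap F(u)$ is at most
$$\frac{(4p\omega)^s}{s!}\,t^{1+\log_2t}\le\Big(\frac{4e}{22}\Big)^{22t}t^{1+\log_2t}\le\frac14.\tag{10}$$

Let $S'$ be the set of $u\in S$ such that $S\cap F(u)$ contains no clique of size $s+1$. Then $G[S']$ has clique number at most $s+1\le23t$. By (9), $e(S')\le115Kt|S'|$.

Let $uv$ be an edge, and condition on $u,v\in S$. If $u\notin S'$, then $(S\cap F(u))\setminus\{v\}$ contains an $s$-clique. By (10), this has probability at most $1/4$. The same holds with $u$ and $v$ exchanged. Therefore
$$\tfrac12p^2e(G)\le\mathbb E\,e(S')\le115Kt\cdot pn,$$
which gives $e(G)\le230K\omega n$. ∎

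## 7. Proof of Theorem 2(b)

Bradač, Fox, Steiner, Sudakov and Zhang [3] showed that small, locally sparse, degenerate graphs can be coloured with a logarithmic saving. The next lemma is a version of this principle that allows forbidden colours. We derive it from (T3) by sampling, in the spirit of Alon, Krivelevich and Sudakov [1].

**Lemma 9.** *Let $\kappa$ exceed a suitable absolute constant, and put $d=\kappa\omega$ and $k=\lceil2560\,d/\log\kappa\rceil$. Let $H$ be a $d$-degenerate $C_4$-free graph with fewer than $\exp(\sqrt d)$ vertices. Suppose that at most $\omega$ of the colours $1,\dots,k$ are forbidden at each vertex. Then $H$ has a proper partial colouring with these colours, using no forbidden colour, whose uncoloured vertices induce a $(d/2)$-degenerate graph.*

*Proof.* Fix an ordering with $|F(v)|\le d$ for all $v$, and put $\theta=\kappa^{1/8}$. Let $S$ contain each vertex independently with probability $\theta/d$. Let $S^*$ be the set of $v\in S$ for which $S\cap F(v)$ is stable and has at most $8\theta$ vertices.

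The graph $H[S^*]$ is triangle-free and $8\theta$-degenerate. By (T3), given $S$ we can choose a random stable set $I\subseteq S^*$ that contains each vertex of $S^*$ with probability at least $\log\theta/(40\theta)$.

Fix $u$ and $v\in F(u)$, and condition on $v\in S$. By Markov's inequality, each of the events $|S\cap F(v)|>8\theta$ and $|(S\cap F(u))\setminus\{v\}|>8\theta$ has probability at most $1/8$. By Lemma 4(b), the set $S\cap F(v)$ contains an edge with probability at most $3\kappa^{-1/3}\theta^2\le1/4$. Removing the conditioning, we get
$$\Pr\big(v\in I\text{ and }|S\cap F(u)|\le9\theta\big)\ge\frac\theta{2d}\cdot\frac{\log\theta}{40\theta}=\frac{\log\kappa}{640d}.\tag{11}$$

Take $k$ independent copies $(S_i,I_i)$ of $(S,I)$. Give each vertex $v$ an allowed colour $i$ with $v\in I_i$, if there is one. This is a proper partial colouring.

Fix $u$. Let $N_u$ count the vertices $v\in F(u)$ for which no colour $i$ allowed at $v$ satisfies both $v\in I_i$ and $|S_i\cap F(u)|\le9\theta$. Every uncoloured vertex of $F(u)$ is counted. Each vertex has at least $k-\omega\ge k/2$ allowed colours, so (11) gives $\mathbb EN_u\le e^{-2}d<d/4$.

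Changing one pair $(S_i,I_i)$ changes $N_u$ by at most $9\theta$. Since $k\le d$ and $\theta^2\le d^{1/4}$, McDiarmid's inequality gives
$$\Pr(N_u>d/2)\le\exp\Big(-\frac{d^2}{648k\theta^2}\Big)\le\exp(-\sqrt d).$$
So with positive probability $N_u\le d/2$ for every $u$. ∎

*Proof of Theorem 2(b).* Again we may assume that $t$ is large. By part (a), $G$ is $K_1\omega$-degenerate for some $K_1$ with $\sqrt t\le K_1=O(t/\log t)$.

*Colouring a small piece.* Let $H$ be an induced subgraph on at most $(t\omega)^{30}$ vertices, with at most $\omega$ colours forbidden at each vertex. For large $t$, we have $(t\omega)^{30}<\exp(\sqrt{\kappa\omega})$ for all $\kappa\ge\sqrt t$ and $\omega\ge1$.

Apply Lemma 9 repeatedly to the uncoloured vertices, with $\kappa=K_1,K_1/2,K_1/4,\dots$ as long as $\kappa\ge\sqrt t$. Use fresh colours each time. The remaining graph is $\sqrt t\,\omega$-degenerate, so it can be coloured greedily from $\lfloor\sqrt t\,\omega\rfloor+\omega+1$ further colours. Thus $H$ can be coloured, avoiding the forbidden colours, from any palette of size
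$$k^*=O\Big(\frac{K_1\omega}{\log t}+\sqrt t\,\omega\Big)=O\Big(\frac{t\omega}{\log^2t}\Big).$$

*Combining the pieces.* Take $h$ from Lemma 7. Each graph $G[h^{-1}(i)]$ has maximum degree at most $\Delta$. Applying Lemma 8 to each of them defines a function $g$ on all of $V(G)$.

A *piece* is a component of the subgraph induced by the vertices with given values of $h$ and $g$. Every piece has at most $(t\omega)^{30}$ vertices. Divide $V(G)$ into four classes according to the parities of $h$ and $g$, and give the classes disjoint palettes of size $k^*$.

Consider two adjacent vertices in the same class. If their $h$-values are equal, then so are their $g$-values, and they lie in the same piece. Otherwise their $h$-values differ by at least two.

Colour the pieces of each class one at a time, in nonincreasing order of $h$. When a piece is reached, each of its vertices has at most $\omega$ coloured neighbours in its class, by Lemma 7. Forbid the colours of these neighbours, and colour the piece as above. This gives
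$$\chi(G)\le4k^*=O(t\omega/\log^2t).\qquad∎$$
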